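\documentclass[12pt]{amsart}
\usepackage{fullpage,amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{lmodel}{Lemma \ref{model}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\qt}{\widetilde{q}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\hgt}{\operatorname{ht}}
\renewcommand\Re{\operatorname{Re}}
\renewcommand\Im{\operatorname{Im}}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{(\roman{enumi})}
\renewcommand{\labelenumi}{\theenumi}

\begin{document}

\title{Discontinuity of the connectedness locus for radially stretched quadratic maps}
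\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $\alpha>1/2$, let $\CC_\alpha$ be the connectedness locus of the quasiregular family $|z|^{2\alpha-2}z^2+c$. Bielefeld, Sutherland, Tangerman and Veerman conjectured in 1993 that $\CC_\alpha$ depends continuously on $\alpha$ in the Hausdorff metric. We show that this fails on every interval: for a dense set of exponents, a piece of $\CC_\alpha$ disappears as soon as $\alpha$ increases. The proof uses the growth of the dilatation along a fixed ray to reduce return maps to a one-dimensional system which folds the parameter plane.
\end{abstract}

\maketitle

\section{Introduction}

Much of what is known about the Mandelbrot set rests on the holomorphic dependence of the critical orbit of $z^2+c$ on $c$. One way to find out what survives without holomorphy is to replace $z^2$ by a quasiregular map with the same topology. Bielefeld, Sutherland, Tangerman and Veerman \cite{BSTV} did this by composing with a radial stretch, and Fletcher and Goodman \cite{FG} by composing with an affine stretch. Each family has a connectedness locus, which is the Mandelbrot set when the stretch is trivial.

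It was conjectured in \cite{BSTV} that the locus of the radial family moves continuously with the stretch. The authors noted that an isolated saddle-node bifurcation could spoil this, but observed none. Local bifurcations of the family were examined further by Bruin and van Noort \cite{BvN}, and to our knowledge the conjecture has remained open. In this article we disprove it on every interval of exponents. In contrast with the discontinuity of polynomial Julia sets \cite{Douady}, the construction makes no use of indifferent cycles.

Our starting point is the method of Fletcher and Fryer \cite{FF} for the affine family. They showed that along a fixed ray the complex dilatation of the iterates is an orbit of a M\"obius map, so that the distortion grows without bound, and that the induced map on rays is a Blaschke product with three fixed points once the stretch is large. The radial family also has a fixed ray. An orbit which follows it for a long time therefore comes back to the critical point through a very large affine stretch. The return map has two repelling directions, and by switching between them we make the parameter plane fold over the dynamical plane. Changing the exponent then pushes the fold off the Julia set.

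The closest earlier result on folds is due to Fletcher \cite{Fletcher}, who showed that the Douady--Hubbard parameter map of the affine family has a fold for one particular stretch. That paper does not treat the radial family or the dependence on the stretch. Rescaling return maps near a Misiurewicz parameter is a standard device in holomorphic dynamics \cite{DH,EE,McMullen}. The collapse of a planar return map to a one-dimensional one, and the resulting loss of monotonicity, are familiar from the theory of homoclinic tangencies \cite{PT,KKY}.

\section{Statement of results}

For $\alpha>1/2$ and $c\in\C$, write
\[ P_{\alpha,c}(z)=|z|^{2\alpha-2}z^2+c. \]
The \emph{connectedness locus} $\CC_\alpha$ is the set of $c$ for which the orbit of $0$ is bounded. Equivalently, it is the set of $c$ for which the filled Julia set is connected \cite[\S1]{BSTV}. It is compact, and $\CC_1$ is the Mandelbrot set.

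\begin{conjecture}[{\cite[\S1]{BSTV}}]\label{conj}
The map $\alpha\mapsto\CC_\alpha$ is continuous in the Hausdorff metric.
\end{conjecture}

Our main result is the following.

\begin{theorem}\label{main}
Every open interval in $(1/2,\infty)$ contains an exponent $\alpha^*$ with the following property. There exist $c^*\in\CC_{\alpha^*}$ and $\varepsilon>0$ such that
\[ \CC_\alpha\cap\{c:|c-c^*|<\varepsilon\}=\emptyset \quad\text{whenever } \alpha^*<\alpha<\alpha^*+\varepsilon. \]
In particular, Conjecture \ref{conj} is false on every interval.
\end{theorem}

The theorem is sharp in the sense of Baire category.

\begin{corollary}\label{baire}
The set of exponents at which $\alpha\mapsto\CC_\alpha$ is continuous is a dense $G_\delta$ with empty interior. It contains $\alpha=1$ if hyperbolic parameters are dense in the Mandelbrot set.
\end{corollary}

We do not decide continuity at $\alpha=1$ unconditionally.

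There is also a consequence for computer pictures. Let $\CC_\alpha^N$ be the set of $c$ such that $|P_{\alpha,c}^i(0)|\le 2\cdot 2^{1/(2\alpha-1)}$ for $1\le i\le N$. These compact sets decrease to $\CC_\alpha$.

\begin{corollary}\label{pictures}
There is no interval of exponents on which $\CC_\alpha^N\to\CC_\alpha$ uniformly in the Hausdorff metric.
\end{corollary}

The remaining sections are arranged as follows. In \S3 we normalize the family and state a lemma on a one-dimensional model. In \S4 we prove a criterion for a piece of the locus to vanish. We verify it for large exponents in \S5 and for small exponents in \S6, and deduce the results above in \S7. The lemma on the model is proved in \S8.

\section{Preliminaries}

\subsection{Normalization}

Put $\ell=2\alpha>1$. Conjugation by the dilation with factor $2^{1/(\ell-1)}$ brings the family to the form
\[ f(z)=f_{\ell,c}(z)=Q(z)+c,\qquad Q(z)=2|z|^{\ell-2}z^2. \]
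We write $I(f)$ for the set of points whose orbits tend to infinity, and set
\[ \MM_\ell=\{c:0\notin I(f_{\ell,c})\},\qquad\text{so that}\qquad \CC_\alpha=2^{1/(\ell-1)}\MM_\ell. \]
If $|z|>\max(1,|c|)$, then $|f(z)|-|z|\ge 2|z|^\ell-2|z|>0$ and $z\in I(f)$. Hence the condition $z\in I(f_{\ell,c})$ is open in $(\ell,c,z)$. For $c\in\MM_\ell$, the orbit of $0$ lies in $\overline\D$.

The map $Q$ is $C^1$, and is a real-analytic local diffeomorphism away from $0$. It satisfies $Q(tz)=|t|^\ell Q(z)$ for real $t$, and it maps the lines through $0$ bijectively onto the rays from $0$.

\subsection{Dilatation along the real axis}

For real $c$, the map $f$ restricts to $F(x)=2|x|^\ell+c$ on $\R$. Put $\rho=2/\ell$. The next lemma is the counterpart for this family of the formula on fixed rays used in \cite{FF}.

\begin{lemma}\label{dil}
Let $c$ and $x$ be real, with $(F^n)'(x)\ne0$. Then
\[ Df^n(x)=(F^n)'(x)\diag(1,\rho^n). \]
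The complex dilatation of $f^n$ at $x$ is the image of $0$ under the $n$th iterate of $w\mapsto(w+\mu)/(1+\mu w)$, where $\mu=(1-\rho)/(1+\rho)$. This M\"obius map is hyperbolic when $\ell\ne2$.
\end{lemma}

\begin{proof}
At $z\neq 0$, the map $Q$ stretches the radial direction by $2\ell|z|^{\ell-1}$ and the angular direction by $4|z|^{\ell-1}$. The chain rule gives the formula. The complex dilatation of $\diag(1,\rho^n)$ is $(1-\rho^n)/(1+\rho^n)$, which gives the rest.
\end{proof}

For $c<0$, the map $f$ has two inverse branches
\[ \phi_\pm:\C\setminus(-\infty,c]\to\{\pm\Re z>0\},\qquad \phi_-=-\phi_+. \]
The branch $\phi_+$ preserves the upper and lower half-planes, and $\phi_-$ exchanges them.

\begin{lemma}\label{attract}
Let $c<0$, let $\phi=\phi_\pm$, and let $D$ be an open set with $\phi(D)\subset D$. Suppose that $P$ is the only point whose orbit is bounded and stays in $\{\pm\Re z\ge0\}$. Then $\phi^m\to P$ locally uniformly on $D$.
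\end{lemma}

\begin{proof}
We have $|\phi(w)|\le\max(1,|c|,|w|)$. So if the points $w_i\in D$ are bounded and $m_i\to\infty$, then every limit point of $\phi^{m_i}(w_i)$ has a bounded orbit in the closed half-plane.
\end{proof}

\subsection{Linearization}\label{lin}

We call a fixed point $P\ne0$ of $f$ \emph{anisotropic} if $Df(P)$ has real eigenvalues with $|\lambda_1|>|\lambda_2|>1$, and $|\lambda_1|$ is not an integer power of $|\lambda_2|$. Such a point and its eigenvalues continue analytically in $(\ell,c)$.

We use Poincar\'e's linearization theorem with parameters, see for example \cite{Arnold}. It gives a local diffeomorphism $\Psi=\Psi_{\ell,c}:(\R^2,0)\to(\C,P)$, real-analytic in all variables, with
\begin{equation}\label{poincare}
f\circ\Psi=\Psi\circ A,\qquad A=\diag(\lambda_1,\lambda_2).
\end{equation}
It is unique once $D\Psi(0)$ is chosen. Equation \eqref{poincare} extends $\Psi$ to all of $\R^2$, continuously in all variables. We write $(u,v)$ for the coordinates on $\R^2$, so that $u$ is the more strongly expanded one.

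Suppose that $P$ is also as in Lemma \ref{attract}, and that $D$ is symmetric about $\R$. Then
\[ \Theta=A^m\circ\Psi^{-1}\circ\phi^m\qquad(m\text{ large}) \]
defines a real-analytic diffeomorphism of $D$ onto an open set. It satisfies $\Psi\circ\Theta=\mathrm{id}$, and $\Theta\circ f=A\circ\Theta$ on $\phi(D)$. By Lemma \ref{dil}, the $u$-axis corresponds at $P$ to the horizontal direction if $\ell>2$, and to the vertical direction if $\ell<2$.

By uniqueness of $\Psi$, the horizontal coordinate of $\Theta(x+iy)$ is even in $y$ and the vertical one is odd. Since $\Theta$ is injective, the vertical coordinate vanishes only when $y=0$.

\subsection{A one-dimensional model}

Given $\ell>1$, $b>0$, $\gamma\in\R$ and an integer $r\ge3$, define
\begin{equation}\label{V}
V_1=\gamma,\qquad
V_{i+1}=\begin{cases}\gamma-|V_i|^\ell,& i<r,\\ \gamma+b|V_i|^\ell,& i\ge r.\end{cases}
\end{equation}
We need the escape rate of this sequence to have a local minimum in $\gamma$. The proof is deferred to \S8.

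\begin{lemma}\label{model}
Let $\ell_0>1$ and $b_0\ge1$. There exist $r$, a compact interval $J\subset(1,\infty)$ and a compact neighbourhood $\mathcal N$ of $(\ell_0,b_0)$ such that, on $\mathcal N\times J$:
\begin{enumerate}
\item no $V_i$ vanishes;
\item $\log V_i=\ell^iG+O(1)$ uniformly for $i>r$, where $G$ is positive and continuous;
\item for each $(\ell,b)$, the minimum of $G$ over $J$ is not attained at an endpoint.
\end{enumerate}
\end{lemma}

\section{Vanishing pieces of the locus}

\subsection{Outline}

We first isolate the configuration that we need.

\begin{definition}\label{foldable}
The exponent $\ell_0$ is \emph{foldable} if there is $c_0\in\C$ such that $f=f_{\ell_0,c_0}$ has the following properties.
\begin{enumerate}
\item For some $j\ge2$, the point $P=f^j(0)$ is an anisotropic fixed point.
\item The map $c\mapsto f^j_{\ell_0,c}(0)-P(\ell_0,c)$ has invertible derivative at $c_0$.
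\item There is a point $a$ with $\Psi(a)=0$ such that the map
\[ q=(q_1,q_2)=D\Psi(0)^{-1}\circ Df^{j-1}(c_0)\circ Q\circ D\Psi(a) \]
satisfies $q_1(1,0)\ne0$.
\item There are a sign $\omega$ and a bounded open set $\Omega\subset\R^2$ such that, with $\hgt(\zeta)=\omega\,(v(\zeta)-v(a))$:
\begin{itemize}
\item $\Psi(\zeta)\in I(f)$ for every $\zeta\in\partial\Omega$ with $\hgt(\zeta)>0$;
\item some $a'\in\Omega$ with $\hgt(a')>0$ extends to a continuous function $a'(\ell,c)$ near $(\ell_0,c_0)$ such that $\Psi_{\ell,c}(a'(\ell,c))\notin I(f_{\ell,c})$.
\end{itemize}
\end{enumerate}
\end{definition}

Since $0$ is not periodic, none of the points $\Psi(A^{-m}a)$ with $m\ge1$ is $0$. So $\Psi$ is a real-analytic local diffeomorphism at $a$, and $a$ continues to a zero $a(\ell,c)$ of $\Psi_{\ell,c}$. Condition (iv) says that the horizontal line through $a$ cuts a bounded cap off the preimage under $\Psi$ of the filled Julia set.

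\begin{theorem}\label{criterion}
Let $\ell_0$ be foldable. Then there are exponents $\ell^*$ arbitrarily close to $\ell_0$ for which some disk centred at a point of $\MM_{\ell^*}$ is disjoint from $\MM_\ell$ for all $\ell>\ell^*$ sufficiently close to $\ell^*$.
\end{theorem}

The proof has four steps.
\begin{itemize}
\item We compute the return map $g$ to the critical point for orbits which spend $n$ steps near $P$.
\item We select parameters for which the first $k$ returns follow the two repelling directions of $g$ in a prescribed order. The height of the next return is then governed by \eqref{V}.
\item By Lemma \ref{model}, this height has a minimum. We find a short interval of exponents over which the minimum rises from below $a'$ to above $\Omega$.
\item The parameters which land in the cap form an isolated piece of the locus. It is non-empty at the left end of the interval and empty at the right end.
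\end{itemize}

\subsection{The return map}

Let $\delta=\Psi^{-1}(f^j(0))$, using the local inverse at $P$. By (ii), $(\ell,\delta)$ are real-analytic coordinates near $(\ell_0,c_0)$. Write $\lambda_i(\ell)$ and $q=q_\ell$ for the eigenvalues and the map in (iii) at the parameter $(\ell,\delta=0)$. Fix $\tau$ with $1/|\lambda_2(\ell_0)|<\tau<1$. For even $n$, put $\sigma_i=\lambda_i(\ell)^n$. We measure $\delta$ in the maximum norm. All estimates below are uniform for $\ell$ near $\ell_0$.

\begin{lemma}\label{return}
Let $n$ be large and even, $|\delta|\le\tau^n$ and $|z|\le n^{-2}$. Then
\[ f^{j+n}(\Psi(a+z))=\Psi(a+g(z)), \]
where $a=a(\ell,c)$ and
\[ g(z)=g(0)+\big(\sigma_1\qt_1(z),\sigma_2\qt_2(z)\big),\qquad g(0)=A^n\delta-a,\qquad \qt(z)=q(z)+O(n^{-2}|z|^\ell). \]
The map $\qt$ is continuous in $(\ell,c,z)$.
\end{lemma}

\begin{proof}
Define $\widehat q$ near $0$ by $\delta+\widehat q(z)=\Psi^{-1}\circ f^{j-1}\big(c+Q(\Psi(a+z))\big)$. The maps on either side of $Q$ are analytic local diffeomorphisms, and $\|DQ(z)\|=O(|z|^{\ell-1})$. Hence
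\[ \widehat q(z)=q(z)+O\big(|z|^\ell(|z|+|\delta|)\big). \]
By \eqref{poincare} we may take $g(z)=A^n(\delta+\widehat q(z))-a$. Finally, $\lambda_i(\ell,c)^n=\sigma_i(1+O(n\tau^n))$.
\end{proof}

The map $q$ is $Q$ composed on both sides with invertible linear maps. So $q_1$ vanishes on exactly two lines, and $q$ sends them to opposite rays. By (iii), these lines have the form $u=s_\pm v$. The zeros $s_\pm$ of $q_1(s,1)$ are simple, and we label them so that
\[ b_+=q_2(s_+,1)>0>q_2(s_-,1)=b_-. \]
Reversing the coordinate $v$, and $\omega$ with it, replaces $(b_+,b_-)$ by $(-b_-,-b_+)$. We may therefore assume that $b=b_+/|b_-|$ is at least $1$ at $\ell_0$. All these quantities are continuous in $\ell$.

To explain what follows, note that the leading part of $g-g(0)$ acts on slopes by $s\mapsto\sigma_1q_1(s,1)/(\sigma_2q_2(s,1))$. As in \cite{FF}, this map is conjugate to a quadratic Blaschke product. For large $n$ it has an attracting fixed point near $\infty$ and repelling fixed points near $s_+$ and $s_-$. Our orbits will stay near the repelling ones.

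\subsection{Choosing the exponents}

Take $r,J,G$ from Lemma \ref{model}, always with $b=b(\ell)$. For a large integer $k$, prescribe the signs
\[ \omega_i=-\quad(i<r),\qquad \omega_i=+\quad(r\le i<k),\qquad \omega_k=\omega. \]
Define
\[ \kappa=(\sigma_2|b_-|)^{-1/(\ell-1)},\qquad t(\ell,\gamma)=\kappa\,\frac{|b_\omega|}{|b_-|}\,V_k^\ell,\qquad T(\ell)=\min_{\gamma\in J}t(\ell,\gamma). \]
Also set $t_0=\frac12\hgt(a')$ and $t_1=2\sup_\Omega\hgt$.

\begin{lemma}\label{tune}
For all large $k$ there are an even $n$ and an interval $[\ell^-,\ell^+]\subset[\ell_0-1/k,\ell_0+1/k]$ such that $T(\ell^-)=t_0$ and $T(\ell^+)=t_1$. Throughout this interval we have $t_0\le T\le t_1$ and $\ell^k\asymp n$, and $t(\ell,\gamma)>t_1$ at both endpoints of $J$.
\end{lemma}

\begin{proof}
Put $L(\ell)=\log|\lambda_2(\ell)|/(\ell-1)$ and $G_0(\ell)=\min_JG$. Both are positive and continuous. By Lemma \ref{model}(ii),
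\begin{equation}\label{logt}
\log t(\ell,\gamma)=\ell^{k+1}G-nL(\ell)+O(1).
\end{equation}
Choose $n$ even with $nL(\ell_0)=\ell_0^{k+1}G_0(\ell_0)+O(1)$. Then $\ell^k\asymp n$ for $|\ell-\ell_0|\le1/k$, and
\[ \log T(\ell_0\pm1/k)=\ell_0^{k+1}G_0(\ell_0)\big(e^{\pm1/\ell_0}-1+o(1)\big)\to\pm\infty. \]
Let $\ell^+$ be the first point of $[\ell_0-1/k,\ell_0+1/k]$ with $T=t_1$, and let $\ell^-$ be the last point before it with $T=t_0$. The claim about the endpoints of $J$ follows from \eqref{logt} and Lemma \ref{model}(iii).
\end{proof}

From now on, $o(1)$ refers to $k\to\infty$. We work in the compact set of parameters
\[ B=\{(\ell,c):\ell^-\le\ell\le\ell^+,\ |\delta|\le\tau^n\}, \]
which tends to $(\ell_0,c_0)$.

\subsection{Chains}

Let $M$ be a constant, to be chosen. Given $(\ell,c)\in B$, a \emph{chain} is specified by numbers $\gamma,s_1,\dots,s_k$ with
\begin{equation}\label{chain}
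\gamma\in J,\qquad t(\ell,\gamma)\le t_1,\qquad |s_i-s_{\omega_i}|\le Mn^{-2}.
\end{equation}
It consists of the points $z_i=(u_i,v_i)$, $1\le i\le k$, and the number $v_{k+1}$, defined by
\[ v_1=\kappa\gamma,\qquad u_i=s_iv_i,\qquad v_{i+1}=v_1+\sigma_2\qt_2(z_i). \]
Thus a chain obeys the $v$-component of $g$, while its slopes are free. Let $R=1+\sup_{\zeta\in\Omega}|\zeta-a|$.

\begin{lemma}\label{chains}
There is $M$ such that, for all large $k$, every chain is well defined and has the following properties.
\begin{enumerate}
\item The points $z_i$ are exponentially small in $n$, and $v_{k+1}=\omega\,t(\ell,\gamma)+o(1)$.
\item Let $|u_{k+1}|\le R$, and suppose that $|s_i-s_{\omega_i}|=Mn^{-2}$ for some $i\le k$. Then
\[ E_i=u_1+\sigma_1\qt_1(z_i)-u_{i+1} \]
is non-zero and has the sign of $q_1(s_i,1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $\widetilde V_i=v_i/\kappa$. As long as $|z_i|\le n^{-2}$, Lemma \ref{return} and the definition of $\kappa$ give
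\begin{equation}\label{approx}
\widetilde V_{i+1}=\gamma+\frac{b_{\omega_i}}{|b_-|}\,|\widetilde V_i|^\ell\big(1+O(n^{-2})\big).
\end{equation}
For $i\le r$ the $V_i$ are bounded away from $0$ and $\infty$, so $\widetilde V_i=V_i(1+O(n^{-2}))$. For $r\le i<k$ both terms in \eqref{approx} are positive. Hence $e_i=|\log(\widetilde V_i/V_i)|$ satisfies $e_{i+1}\le\ell e_i+O(n^{-2})$, and so $e_i=O(\ell^kn^{-2})=O(1/n)$.

Now $|V_i|=O(V_k)$ for $i\le k$, and $\sigma_2(\kappa V_k)^\ell\asymp t\asymp1$. It follows inductively that each $z_i$ is exponentially small, so that \eqref{approx} continues to apply. The case $i=k$ of \eqref{approx} completes (i).

For (ii), we have $\qt_1(z_i)=|v_i|^\ell(q_1(s_i,1)+O(n^{-2}))$, with a constant independent of $M$ for large $n$. Since the zeros $s_\pm$ are simple, we can choose $M$ so that $\qt_1(z_i)$ has the sign of $q_1(s_i,1)$ and modulus at least $n^{-2}|v_i|^\ell$. On the other hand,
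\[ |u_1|+|u_{i+1}|=O(\kappa|V_i|^\ell)=O(\sigma_2|v_i|^\ell). \]
For $i=k$ this holds because $\kappa V_k^\ell\asymp1$. As $\sigma_1/\sigma_2$ grows exponentially in $n$, the middle term of $E_i$ dominates.
\end{proof}

\subsection{Proof of Theorem \ref{criterion}}

Let $X$ be the set of $(\ell,c)\in B$ such that $g(0),\dots,g^k(0)$ form a chain and
\[ w=a(\ell,c)+g^{k+1}(0)\in\overline\Omega. \]
This is a compact set. On it, Lemmas \ref{return} and \ref{chains} give
\begin{equation}\label{land}
f^{(j+n)(k+1)}(0)=\Psi(w),\qquad \hgt(w)=t(\ell,\gamma)+o(1).
\end{equation}
Let $Y=\{(\ell,c)\in X:c\in\MM_\ell\}$, which is also compact.

\begin{lemma}\label{isolated}
For large $k$, the set $X$ has no point with $\ell=\ell^+$. Moreover, $Y$ lies in the interior of $X$ relative to $[\ell^-,\ell^+]\times\C$.
\end{lemma}

\begin{proof}
On $X$ we have $t\le t_1/2+o(1)<t_1$ by \eqref{land}. By Lemma \ref{tune}, this excludes both $\ell=\ell^+$ and $\gamma\in\partial J$. A true orbit of $g$ has $E_i=0$, so Lemma \ref{chains}(ii) shows that the slope inequalities in \eqref{chain} are strict. Also $\delta=A^{-n}(a+z_1)=o(\tau^n)$.

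It remains to exclude $w\in\partial\Omega$ on $Y$. The set $\partial\Omega\cap\{\hgt\ge t_0/2\}$ is compact, and $\Psi$ maps it into $I(f)$ at $(\ell_0,c_0)$. The same is therefore true throughout $B$. Since $t\ge t_0$, \eqref{land} shows that $w\in\partial\Omega$ would imply $c\notin\MM_\ell$. So all the conditions defining $X$ hold strictly on $Y$, and they persist nearby.
\end{proof}

We will use the Poincar\'e--Miranda theorem \cite{Kulpa}: a continuous map from a box in $\R^d$ to $\R^d$ has a zero if, for each $i$, its $i$th component has opposite signs on the two faces where the $i$th variable is extreme.

\begin{lemma}\label{nonempty}
For large $k$, the set $Y$ has a point with $\ell=\ell^-$.
\end{lemma}

\begin{proof}
Fix $\ell=\ell^-$. By Lemma \ref{tune}, there is an interval $J'\subset J$ on which $t\le t_1$, with $t=t_0$ at one end and $t=t_1$ at the other. Consider the box
\[ |\delta|\le\tau^n,\qquad |s_i-s_{\omega_i}|\le Mn^{-2}\quad(1\le i\le k),\qquad \gamma\in J'. \]
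Each of its points determines a parameter $c$ and a chain. Write $a'(\ell,c)-a(\ell,c)=(u',v')$ and put $u_{k+1}=u'$. To the variables $\delta$, $s_i$ and $\gamma$ we assign, respectively, the equations
\[ \delta-A^{-n}(a+z_1)=0,\qquad E_i=0,\qquad v_{k+1}-v'=0. \]
The sign condition holds for $\delta$ because $A^{-n}(a+z_1)=o(\tau^n)$. It holds for $s_i$ by Lemma \ref{chains}(ii). It holds for $\gamma$ by Lemma \ref{chains}(i), because $\omega v'=\hgt(a')+o(1)$ and $t_0<\hgt(a')<t_1$.

At a solution we have $z_i=g^i(0)$ for $i\le k$, and $w=a'(\ell,c)\in\Omega$. Since $\Psi(w)$ does not escape, neither does $0$.
\end{proof}

Let $(\ell^*,c^*)$ be a point of $Y$ with $\ell^*$ maximal. By Lemma \ref{isolated}, we have $\ell^*<\ell^+$, and there is $\varepsilon>0$ such that $X$ contains every $(\ell,c)$ with $\ell^*<\ell<\ell^*+\varepsilon$ and $|c-c^*|<\varepsilon$. None of these points lies in $Y$, so none has $c\in\MM_\ell$. Since $|\ell^*-\ell_0|\le1/k$, Theorem \ref{criterion} follows.

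\section{Large exponents}

Let $\overline\ell\approx3.49$ be the solution greater than $2$ of $(\ell/2)^{\ell-1}=4$. Above this value we can work at $c=-1$, where $0\mapsto-1\mapsto1$ and $1$ is fixed.

\begin{lemma}\label{saddle}
If $\ell>\overline\ell$, then $f_{\ell,-1}$ has a periodic saddle in $(0,1)$ whose stable direction is vertical.
\end{lemma}

\begin{proof}
The map $\phi_+\circ\phi_-\circ\phi_+^m$, extended by continuity, sends $[0,1]$ into itself and fixes neither endpoint. Let $x\in(0,1)$ be a fixed point. Then $F^{m+2}(x)=x$, and $x\to0$ as $m\to\infty$. Linearizing $F$ at $1$, where $F'(1)=2\ell$, gives
\[ 2x^\ell=1-\phi_+^{m+1}(x)\asymp(2\ell)^{-m},\qquad |(F^{m+2})'(x)|\asymp x^{\ell-1}(2\ell)^m\asymp(2\ell)^{m/\ell}. \]
So the horizontal multiplier tends to infinity. By Lemma \ref{dil}, the vertical multiplier has modulus comparable to $\big((2\ell)^{1/\ell}\rho\big)^m$. This tends to $0$ because $(\ell/2)^{\ell-1}>4$.
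\end{proof}

\begin{proposition}\label{large}
If $\ell>\overline\ell$ and $2\ell$ is not an integer power of $4$, then $\ell$ is foldable.
\end{proposition}

\begin{proof}
Take $c_0=-1$, $j=2$ and $P=1$. The eigenvalues are $\lambda_1=2\ell$ and $\lambda_2=4$, so (i) of Definition \ref{foldable} holds. The derivative in (ii) is diagonal, with entries
\[ 1-\lambda_i-\frac1{1-\lambda_i}=\frac{\lambda_i(\lambda_i-2)}{1-\lambda_i}\ne0. \]

If $\Re z\ge0$ and $z\ne0$, then $|\arg f(z)|\ge2|\arg z|$. So an orbit which stays in the closed right half-plane is real, and if it is also bounded then it is the fixed point $1$. Hence $\Theta$ is defined on $D=\C\setminus(-\infty,-1]$, using $\phi_+$. Put $a=\Theta(0)$. Then $D\Psi(a)$ sends $(1,0)$ to a real vector, and both $Q$ and $Df(-1)$ preserve $\R$. This gives (iii).

For (iv), let $\Omega$ be the image under $\Theta$ of the quarter disk
\[ \{z:|z|<2,\ \Re z>0,\ \Im z>0\}. \]
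Choose $\omega$ so that $\hgt\circ\Theta$ is positive on the upper half-plane; it vanishes on $\R\cap D$. A non-real boundary point of the quarter disk either has modulus $2$, or has the form $iy$ with $f(iy)=-1-2y^\ell<-1$. In both cases it escapes.

Finally, the local stable manifold of the saddle in Lemma \ref{saddle} contains a point $z'$ of the quarter disk. Local stable manifolds vary continuously with $(\ell,c)$ and consist of non-escaping points. As $\Psi$ is a local diffeomorphism at $\Theta(z')$, we may take $a'=\Theta(z')$.
\end{proof}

\section{Small exponents}

Throughout this section, $1<\ell<\overline\ell$ and $\ell\ne2$. We now take $c$ slightly larger than $-1$, where the filled Julia set contains a segment of the imaginary axis. The steps are as follows.
\begin{itemize}
\item Show that $\phi_-$ attracts everything to the negative fixed point.
\item Find parameters whose critical orbit lands on that point transversally.
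\item Show that $v\circ\Theta$ is not constant on the imaginary axis.
\item Cut the cap from the top of the imaginary segment.
\end{itemize}
For $-1\le c<0$, let $p\in(c,0)$ and $\beta>0$ be the two fixed points of $F$. If $c>-1$, then $F(|c|)<|c|$, and so $|c|<\beta$.

\subsection{The left inverse branch}

The metric in the next proof, and the estimate for it, are taken from \cite[\S3]{BSTV}. They are stated there for $\alpha\le1.7$, so we repeat the calculation.

\begin{lemma}\label{left}
For real $c\ge-1$ close to $-1$, both eigenvalues of $Df(p)$ have modulus greater than $1$. Moreover, $p$ is the only point whose orbit is bounded and stays in $\{\Re z\le0\}$.
\end{lemma}

\begin{proof}
First let $c=-1$. On $E=\overline\D\setminus\{\pm1\}$, consider the metric $|1-z^2|^{1/\ell-1}|dz|$. We have
\[ |1-f(z)^2|=4|z|^\ell\,\big|1-|z|^{\ell-2}z^2\big|. \]
So at $z\in\phi_-(E)$, the map $f$ expands this metric by a factor of at least
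\[ 2\min(\ell,2)\,(H/4)^{1-1/\ell},\qquad H=\frac{|1-z^2|}{\big|1-|z|^{\ell-2}z^2\big|}. \]
The denominator of $H$ is at most $|1-z^2|+\big||z|^\ell-|z|^2\big|$, and $1-|z|^2\le|1-z^2|$.

If $\ell<2$, this gives $H\ge1/2$, so the factor is at least $2\ell\cdot8^{1/\ell-1}\ge\sqrt2$. If $\ell>2$, then $|z|^2-|z|^\ell\le(\ell/2-1)(1-|z|^2)$, and so $H\ge2/\ell$. The factor is then at least $4(2\ell)^{1/\ell-1}$, which exceeds $1$ because $\ell<\overline\ell$.

Thus $\phi_-$ maps $E$ into itself and contracts lengths uniformly. In particular, $p$ is repelling for $f$. Let $\Lambda_c$ be the set of points with bounded orbit in $\{\Re z\le0\}$. Then $\Lambda_{-1}$ is a compact subset of $E$, and each of its points satisfies $z=\phi_-^m(f^m(z))$. The segments from $f^m(z)$ to $p$ have bounded length, so $z=p$.

For $c$ close to $-1$, a compactness argument shows that $\Lambda_c$ lies in an arbitrarily small neighbourhood of $p$. Since $\Lambda_c$ is forward invariant and $p$ is still repelling, $\Lambda_c=\{p\}$.
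\end{proof}

The domain
\[ D=\C\setminus\big((-\infty,c]\cup[F(c),\infty)\big) \]
contains the imaginary axis and satisfies $\phi_-(D)\subset D$. By Lemma \ref{attract}, $\phi_-^m\to p$ locally uniformly on $D$.

\begin{lemma}\label{access}
For $c$ as in Lemma \ref{left}, each of the open upper and lower half-planes contains a path in $I(f)$ which tends to $p$ at one end and to $\infty$ at the other.
\end{lemma}

\begin{proof}
Choose $z_0$ in the upper half-plane so large that $z_0$ and $\phi_-^2(z_0)$ both lie outside $\overline\D$. Join them by a path in $\{\Im z>0,\ |z|>1\}$. Concatenate the images of this path under $\phi_-^{2m}$ for $m\ge0$, and add the ray from $z_0$ to $\infty$. Complex conjugation gives the other path.
\end{proof}

\subsection{Misiurewicz parameters}

\begin{lemma}\label{mis}
There are real parameters $c>-1$, arbitrarily close to $-1$, which satisfy {\rm(i)} and {\rm(ii)} of Definition \ref{foldable} with $P=p$.
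\end{lemma}

\begin{proof}
The points $\phi_+^m(-p)$ increase to $\beta$. We have $F(c)=\beta$ at $c=-1$, and $F(c)<\beta$ for $c>-1$. By the intermediate value theorem, the equation $F(c)=\phi_+^m(-p)$ has, for large $m$, solutions $c>-1$ which tend to $-1$. For such $c$ the orbit of $0$ lands on $p$, and $|F^i(0)|\ge|p|$ for all $i\ge1$.

The eigenvalues at $p$ are $F'(p)$ and $\rho F'(p)$. Their ratio is a constant different from $1$, while $|F'(p)|$ is strictly monotone in $c$. With Lemma \ref{left}, this shows that $p$ is anisotropic for all but finitely many $c$ near $-1$.

By Lemma \ref{dil}, the derivative in (ii) is diagonal. For $\theta\in\{1,\rho\}$, put $d_i=\theta F'(F^i(0))$. The corresponding entry is
\[ \sum_{h=1}^{j}\prod_{i=h}^{j-1}d_i+\frac1{d_j-1}=d_1\cdots d_{j-1}\sum_{h\ge0}\frac1{d_1\cdots d_h}. \]
We have $|d_i|\ge\theta|F'(p)|$, which exceeds $1$ uniformly near $c=-1$. As $c\to-1$, we have $d_1\to-2\ell\theta$, and $d_i\to2\ell\theta$ for each fixed $i\ge2$. By dominated convergence, the last series tends to $(2\ell\theta-2)/(2\ell\theta-1)$. This is non-zero because $2\ell\theta\in\{2\ell,4\}$.
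\end{proof}

\subsection{The function $v$ on the imaginary axis}

When $p$ is anisotropic, let $\Theta$ be the map of \S\ref{lin} on $D$, and put $\nu=v\circ\Theta$.

\begin{lemma}\label{nonconstant}
For all but finitely many $\ell$, the function $y\mapsto\nu(iy)$ is non-constant whenever $c$ is close enough to $-1$ and $p$ is anisotropic.
\end{lemma}

\begin{proof}
If $\ell>2$, then $\nu$ vanishes only on the real axis, and we are done. So let $\ell<2$. Then
\[ \nu(x+iy)=\nu_0(x)+\nu_2(x)y^2+O(y^4), \]
with $\nu_0'\ne0$. Put $\chi=\nu_2/\nu_0'$. It suffices to prove that $\chi(0)\ne0$.

For $x<0$ we have
\[ f(x+iy)=F(x)-(4-\ell)|x|^{\ell-2}y^2-4i|x|^{\ell-1}y+O(y^3). \]
Comparing coefficients in $\nu\circ f=\lambda_2\nu$ gives, for real $x\in\phi_-(D)$,
\[ \chi(F(x))=\frac{4-\ell}{16|x|^\ell}-\frac{\ell}{8|x|^{\ell-1}}\,\chi(x). \]
At $x=p$, the coefficient of $\chi(x)$ has modulus $1/(\rho^2|F'(p)|)<1$. Writing $x_i=\phi_-^i(0)$ and iterating, we obtain $\chi(0)=(4-\ell)S/16$, where
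\[ S(\ell,c)=\sum_{i\ge1}\frac1{|x_i|^\ell}\prod_{h=1}^{i-1}\frac{-\ell}{8|x_h|^{\ell-1}}. \]

For $c=-1$ and each $\ell\in[1,2]$, the points $x_i$ lie in $(-1,0)$ and converge to the attracting fixed point of
\[ x\mapsto-\big((x-c)/2\big)^{1/\ell}. \]
This convergence persists, locally uniformly, for nearby complex $(\ell,c)$. Hence the series converges geometrically there, and $S$ is analytic near $[1,2]\times\{-1\}$.

At $\ell=1$ and $c=-1$, we have $x_1=-1/2$ and $|x_i|\ge1/4$ for all $i$. So $S\ge2-4\sum_{i\ge1}8^{-i}>0$. Therefore $S(\cdot,-1)$ has only finitely many zeros in $[1,2]$. For every other $\ell$, we have $S(\ell,c)\ne0$ for $c$ near $-1$.
\end{proof}

\subsection{The cap}

\begin{proposition}\label{small}
All but finitely many $\ell\in(1,\overline\ell)$ are foldable.
\end{proposition}

\begin{proof}
Take $\ell$ as in Lemma \ref{nonconstant}, and $c_0=c$ from Lemma \ref{mis} close to $-1$. It remains to verify (iii) and (iv) of Definition \ref{foldable}.

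The points $\phi_-(\phi_+^h(-p))$ decrease to $-\beta<c$ as $h\to\infty$. For large $h$ we may thus define $y_h>0$ by
\[ f(iy_h)=c-2y_h^\ell=\phi_-(\phi_+^h(-p)). \]
The numbers $y_h$ increase strictly to a limit $y_\infty\le1$. The orbit of $iy_h$ reaches $p$ without passing through $0$.

Let $e(y)$ be the line $D\Theta(iy)^{-1}(\R\times\{0\})$. It depends analytically on $y\in\R$, and is vertical exactly when $\partial_y\nu(iy)=0$. At $y=0$ it is horizontal if $\ell>2$, and vertical if $\ell<2$. By Lemma \ref{nonconstant}, it is not vertical for all $y$. So we can fix $h$ large enough that $\nu(iy)$ is strictly monotone on $[y_h,y_\infty]$, and one of the following holds:
\begin{itemize}
\item $e(y)$ is neither horizontal nor vertical for any $y\in[y_h,y_{h+1}]$;
\item $e(y)$ is horizontal for all $y$, in which case $\ell>2$.
\end{itemize}

\emph{Choice of $a$.} The points $-\phi_-^N(0)$ are preimages of $0$, and they converge to $-p$ from both sides. Pulling them back, we find $\eta\in(y_h,y_{h+1})$ and $m$ with $f^m(i\eta)=0$, where $\eta$ is as close to $y_h$ and $m$ is as large as we please. Put $a=A^m\Theta(i\eta)$, so that $\Psi(a)=0$.

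Let $\xi=D\Psi(a)(1,0)$. By Lemma \ref{dil}, $\xi$ spans the line
\[ \diag(1,\rho^{m-1})\,Df(i)\,e(\eta), \]
and $Df(i)$ exchanges the two axes. Since $Df^{j-1}(c)$ is diagonal, (iii) asks that $\Im Q(\xi)\ne0$ if $\ell<2$, and that $\Re Q(\xi)\ne0$ if $\ell>2$.

If $\ell<2$, then $\xi$ lies on neither axis, so $\Im Q(\xi)\ne0$. If $\ell>2$, then $\rho<1$. In the first case above, the direction of $\xi$ tends to the horizontal as $\eta\to y_h$ and $m\to\infty$. In the second case, $\xi$ is vertical. Either way, $\Re Q(\xi)\ne0$ for a suitable $\eta$. This proves (iii).

\emph{Choice of $\Omega$.} Apply $z\mapsto\phi_-(\phi_+^h(-z))$ to the paths of Lemma \ref{access}. This gives unbounded escaping paths which land at $f(iy_h)$ from above and from below. Apply $\phi_+$ to the upper one and $\phi_-$ to the lower one. We obtain unbounded escaping paths in the open first and second quadrants, both landing at $iy_h$.

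Stop these paths when they first reach $|z|=2$, extract simple arcs from them, and join their ends along that circle through $2i$. The result is a Jordan curve in the upper half-plane, all of whose points except $iy_h$ escape. It crosses the imaginary axis only at $iy_h$ and $2i$, so its interior $\Omega_0$ contains $iy_{h+1}$. Put
\[ \Omega=A^m\Theta(\Omega_0),\qquad a'=A^m\Theta(iy_{h+1}), \]
and choose $\omega$ so that $\hgt(a')>0$.

Since $\nu$ is strictly monotone and $y_h<\eta<y_{h+1}$, the point $A^m\Theta(iy_h)$ has negative height. Every other point of $\partial\Omega$ is mapped by $\Psi$ into $I(f)$. Finally, $iy_{h+1}$ continues to nearby parameters as a preimage of $p$, by the implicit function theorem. Applying the local inverse of $\Psi$ and then $A^m$ gives the required continuation of $a'$. This proves (iv).
\end{proof}

\section{Proof of Theorem \ref{main} and its corollaries}

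\begin{proof}[Proof of Theorem \ref{main}]
By Propositions \ref{large} and \ref{small}, every open interval in $(1,\infty)$ contains a foldable exponent. By Theorem \ref{criterion}, it contains an exponent $\ell^*$ at which the conclusion of the theorem holds for the sets $\MM_\ell$. The factor $2^{1/(\ell-1)}$ relating $\MM_\ell$ to $\CC_{\ell/2}$ is continuous in $\ell$. So the conclusion holds for $\alpha^*=\ell^*/2$, after rescaling $c^*$ and decreasing $\varepsilon$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{baire}]
The sets $\CC_\alpha$ are non-empty and locally uniformly bounded, and escaping is an open condition. Hence $\alpha\mapsto\CC_\alpha$ is upper semicontinuous. By Fort's theorem \cite{Fort}, an upper semicontinuous map into the non-empty compact subsets of a metric space is continuous off a meagre set. The set of continuity points is always a $G_\delta$, and it has empty interior by Theorem \ref{main}.

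If $c$ is a hyperbolic parameter in the Mandelbrot set, then $0$ is attracted to an attracting cycle. This persists for $\alpha$ near $1$, so $c\in\CC_\alpha$. If such $c$ are dense in $\CC_1$, then the map is also lower semicontinuous at $1$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{pictures}]
Take $\alpha^*$, $c^*$ and $\varepsilon$ from Theorem \ref{main}, with $\alpha^*$ in the interior of the given interval. The orbit of $0$ under $P_{\alpha^*,c^*}$ stays within half the radius used to define $\CC_{\alpha^*}^N$. So for each $N$ we have $c^*\in\CC_\alpha^N$ for all $\alpha$ slightly larger than $\alpha^*$. For these $\alpha$, the distance from $c^*$ to $\CC_\alpha$ is at least $\varepsilon$.
\end{proof}

\section{Properties of the one-dimensional model}

\begin{lmodel}
Let $\ell_0>1$ and $b_0\ge1$. There exist $r$, a compact interval $J\subset(1,\infty)$ and a compact neighbourhood $\mathcal N$ of $(\ell_0,b_0)$ such that, on $\mathcal N\times J$:
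\begin{enumerate}
\item no $V_i$ vanishes;
\item $\log V_i=\ell^iG+O(1)$ uniformly for $i>r$, where $G$ is positive and continuous;
\item for each $(\ell,b)$, the minimum of $G$ over $J$ is not attained at an endpoint.
\end{enumerate}
\end{lmodel}

\begin{proof}
Suppose that $w\ge\gamma>1$ and $b\gamma^{\ell-1}>1$. Put $w_0=w$ and $w_{i+1}=\gamma+bw_i^\ell$. Then
\[ \log w_{i+1}=\ell\log w_i+\log(b+\gamma w_i^{-\ell}), \]
and the last term is bounded. So $\Gamma(w,\gamma)=\lim\ell^{-i}\log w_i$ exists and is continuous in $(\ell,b,w,\gamma)$, and $\log w_i=\ell^i\Gamma+O(1)$ locally uniformly. It is positive, since $b^{1/(\ell-1)}w_i$ exceeds $1$ and is raised at least to the power $\ell$ at each step.

The function $\Gamma$ is non-decreasing in $\gamma$. It is strictly increasing in $w$, because its derivative with respect to $\log w$ is the convergent product $\prod_ibw_i^\ell/(\gamma+bw_i^\ell)>0$. For any $r$, (ii) holds with
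\[ G(\gamma)=\ell^{-r-1}\Gamma(V_{r+1},\gamma), \]
provided that $J\subset(1,\infty)$ and $\mathcal N$ is small. The conditions (i) and (iii) are open in $(\ell,b)$, so it is enough to arrange them at $(\ell_0,b_0)$.

Let $W_1=\gamma$ and $W_{i+1}=\gamma-|W_i|^\ell$, so that $V_i=W_i$ for $i\le r$. Put $\gamma_\infty=2^{1/(\ell-1)}$. At $\gamma_\infty$ we have $W_i=-\gamma_\infty$ for all $i\ge2$. If $1<\gamma<\gamma_\infty$, then $W_2\in(-\gamma,0)$, and $\gamma-|x|^\ell>x$ on $[-\gamma,0]$ by concavity. So some $W_i$ with $i\ge2$ is non-negative.

Let $\gamma'$ be the largest zero of $W_2\cdots W_{r-1}$ below $\gamma_\infty$. It exists because $W_2(1)=0$, and the previous paragraph shows that $\gamma'\to\gamma_\infty$ as $r\to\infty$. On $(\gamma',\gamma_\infty]$, the functions $W_2,\dots,W_{r-1}$ are negative. Since $W_i=0$ forces $W_{i+1}=\gamma>0$, the one which vanishes at $\gamma'$ is $W_{r-1}$. Hence
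\[ W_r(\gamma')=\gamma'>0>W_r(\gamma_\infty). \]
Let $\gamma''$ be the first zero of $W_r$ after $\gamma'$. Then no $V_i$ vanishes on $(\gamma',\gamma'')$.

We have $V_r(\gamma')=\gamma'$ and $V_{r+1}(\gamma'')=\gamma''$. Therefore
\[ \frac{G(\gamma')}{G(\gamma'')}=\ell\,\frac{\Gamma(\gamma',\gamma')}{\Gamma(\gamma'',\gamma'')}\to\ell>1\qquad(r\to\infty). \]
Fix $r$ so that $\gamma'>1$ and $G(\gamma')>G(\gamma'')$.

Near $\gamma''$, the function $V_{r+1}=\gamma+b|W_r|^\ell$ is $C^1$, and its derivative at $\gamma''$ is $1$. So $G$ is strictly increasing near $\gamma''$. Choose $\gamma_0<\gamma_+<\gamma''$ in this range. Then choose $\gamma_-\in(\gamma',\gamma_0)$ so close to $\gamma'$ that $G(\gamma_-)>G(\gamma'')$. We obtain
\[ G(\gamma_0)<G(\gamma_+)<G(\gamma_-), \]
and $J=[\gamma_-,\gamma_+]$ has the required properties.
\end{proof}

\end{document}
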